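\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathcal{C}}
\renewcommand\L{\Lambda}
\renewcommand\H{\mathrm{H}}
\newcommand\CC{\mathrm{C}}
\newcommand\bS{\mathbb{S}}
\newcommand\Set{\mathrm{Set}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\id{\mathrm{id}}
\newcommand\m{\mathfrak{m}}
\newcommand\mc{\mathrm{MC}}
\newcommand\mmc{\underline{\mathrm{MC}}}
\newcommand\ddef{\mathrm{Def}}
\newcommand\Def{\mathfrak{Def}}
\newcommand\pd{\partial}
\newcommand\by{\times}
\newcommand\ten{\otimes}
\newcommand\bt{\bullet}

\begin{document}

\begin{abstract}
We give an elementary proof of Pridham's theorem that the strong homotopy
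Maurer--Cartan equations of a simplicial deformation complex define a
quasi-smooth derived deformation functor with the expected cohomology.
It applies to every such complex, in every characteristic.
\end{abstract}

\title{A short proof of Pridham's theorem on derived deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{paper2}, Pridham showed that deformations of schemes, of Hopf
algebras and of other bialgebraic structures are governed by simplicial
deformation complexes (SDCs). In \cite{ddt2}, he used the cubical equations
for Lada's strong homotopy algebras (\cite{loop}) to attach to every SDC $E$
a functor $\ddef_E$ on Artinian simplicial rings. The main result there
(\cite{ddt2} Propositions 4.3 and 4.5--4.7) says that $\ddef_E$ extends the
classical deformation groupoid, that it is quasi-smooth, both absolutely and
relatively, and that $\H^j(\ddef_E)\cong\H^{j+1}(E)$. We reprove all of this,
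for the same functor and under the same hypotheses (Theorem \ref{main}).

The two substantial steps in \cite{ddt2} are delegated to \cite{monad}.
Quasi-smoothness is obtained by lifting one cube at a time, reconciling the
values prescribed on its boundary with those prescribed by a matching object.
The calculation of $\H^*(\ddef_E)$ rests on a cohomology theory for
quasi-comonoids, developed in \cite{monad} \S 4. The later treatments in
\cite{higher} and \cite{dmc} build on these results.

Our approach to quasi-smoothness is to fix a simplicial degree and treat all
the cubes together. Their simplices are then words, and cutting a word at its
zeros shows that a solution of the equations is just a map out of the nerve
of a monoid. Such maps lift along any trivial fibration. For cohomology, the
relative form of quasi-smoothness supplies long exact sequences, so dimension
shifting reduces us to the cochains on a simplex. There it suffices to shrink
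each cube to a corner. Thus we need no induction over cubes, no matching
objects, no homotopy theory of quasi-comonoids, and no calculation of a
differential on cubical chains.

The ingredients have the following origins. The quasi-comonoid $\Xi$ of cubes
and the Yoneda argument opening Lemma \ref{simplex} come from \cite{monad}.
That an SDC can be reindexed as an augmented simplicial object is remarked in
\cite{paper1} \S 1. Cutting and shrinking cubes are familiar from the
resolutions of Boardman and Vogt (\cite{BV}) and the homotopy coherent nerve
(\cite{cordier}), and dimension shifting is the effaceability argument of
\cite{tohoku}. Our contribution is to show that these suffice for the
theorem. We do not revisit the further results of \cite{ddt2} on diagrams,
loop spaces and DGLAs.

Sections \ref{one} and \ref{sdcs} give the definitions and prove the general
lemmas we need, so that nothing is assumed beyond textbook simplicial homotopy
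theory. The theorem is proved in Section \ref{ext}. The steps which replace
\cite{monad} are Lemmas \ref{triv}, \ref{free} and \ref{simplex} and
Proposition \ref{shift}.

\tableofcontents

\section{Derived deformation functors}\label{one}

The definitions in this section follow \cite{ddt1} and \cite{ddt2}.
Throughout, $\L$ is a complete local Noetherian ring with residue field $k$,
and $\bS$ is the category of simplicial sets. Besides the Dold--Kan
correspondence $N$, we use these standard facts (\cite{sht} Chapters I and V).
\begin{enumerate}
\item[(F1)] A Kan fibration with contractible fibres is a trivial fibration,
so has the right lifting property for all monomorphisms.
\item[(F2)] If a simplicial group $G$ acts freely on $X$, then $X\to X/G$ is a
fibration with fibres isomorphic to $G$. In particular, surjections of
simplicial groups are fibrations.
\item[(F3)] For an inclusion $K\subset L$ and a fibration $X\to Y$, the map
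$X^L\to X^K\by_{Y^K}Y^L$ is a fibration, trivial if either of the given maps
is a weak equivalence.
\item[(F4)] The universal $G$-space $WG$ is free and contractible, with
quotient $\bar WG$. A surjection $G\to G'$ with kernel $G''$ induces a
fibration $\bar WG\to\bar WG'$ with fibre $\bar WG''$.
\end{enumerate}

\subsection{Simplicial Artinian rings}

\begin{definition}
The objects of $\C_\L$ are the local Artinian $\L$-algebras with residue field
$k$. Those of $s\C_\L$ are the simplicial objects $A$ of $\C_\L$ for which
$NA$ has finite length. A surjection $A\to B$ with kernel $J$ is a
\emph{small extension} if the maximal ideal $\m(A)$ annihilates $J$, and is
\emph{acyclic} if $NJ$ is exact.
\end{definition}

Both categories have finite limits, products being fibre products over $k$. A
functor preserving finite limits is called \emph{left exact}.

\begin{definition}
For $A\in s\C_\L$ and a finite simplicial set $K$, let $A^K$ be the ring of
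maps from $K$ to $A$ which are constant modulo $\m(A)$, that is
$$
(A^K)_i=\Hom_{\bS}(K\by\Delta^i,A)\by_{k^{\pi_0K}}k .
$$
For $R$ a set or an object of $\C_\L$, define a simplicial object $R^{(p)}$ by
$R^{(p)}_i=\prod_{[p]\to[i]}R$, the product being taken in the relevant
category. Thus $(-)^{(p)}$ is right adjoint to evaluation in degree $p$.
\end{definition}

The rings $A^K$ and $R^{(p)}$ lie in $s\C_\L$, since the finiteness condition
amounts to being $d$-coskeletal for some $d$.

For a left-exact $X:s\C_\L\to\Set$, put $\underline X(A)_q:=X(A^{\Delta^q})$.
Writing $K$ as a finite colimit of simplices shows that
\begin{equation}\label{power}
\Hom_{\bS}(K,\underline X(A))=X(A^K).
\end{equation}
A functor $X$ on $\C_\L$ is extended to $s\C_\L$ by $A\mapsto X(A_0)$. In that
case $\underline X(A)$ is the simplicial set $q\mapsto X(A_q)$.

\subsection{Properties of morphisms}

\begin{definition}
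The \emph{lifting map} of a natural transformation $f:X\to Y$ along a ring
homomorphism $A\to B$ is
$$
X(A)\to X(B)\by_{Y(B)}Y(A).
$$
\begin{enumerate}
\item For functors $\C_\L\to\Set$, call $f$ \emph{smooth} if its lifting maps
along surjections are surjective.
\item For functors $s\C_\L\to\Set$, call $f$ \emph{quasi-smooth} if its
lifting maps along acyclic small extensions are surjective.
\item For functors $s\C_\L\to\bS$, call $f$ \emph{quasi-smooth} if its lifting
maps are fibrations along all surjections, and trivial fibrations along
acyclic ones.
\end{enumerate}
A functor $X$ has one of these properties if its map to the point does.
\end{definition}

The next criterion is contained in \cite{ddt1} \S 1, where it comes from a
model structure. Here is a direct proof.

\begin{lemma}\label{levelwise}
Let $f:X\to Y$ be a morphism of left-exact functors $s\C_\L\to\Set$. Suppose
that its lifting map along $R'^{(p)}\to R^{(p)}$ is surjective for all
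$p\ge0$ and all small extensions $R'\to R$ in $\C_\L$. Then $f$ and
$\underline f:\underline X\to\underline Y$ are quasi-smooth.
\end{lemma}
\begin{proof}
Call a homomorphism \emph{good} if the lifting map along it is surjective.
Good maps are closed under composition, retracts and, by left exactness, base
change. We show that every acyclic surjection $A\to B$ is good, by induction
on the length of $NJ$, where $J$ is the kernel.

If $J\neq0$, take the least $p$ with $J_p\ne0$, and set
$H=\m(A_p)J_p\subsetneq J_p$. Then $R'=A_p/H\to R=B_p$ is a small extension,
so $P:=B\by_{R^{(p)}}R'^{(p)}\to B$ is a good small extension. The kernel $J'$
of the canonical map $A\to P$ is the largest simplicial subgroup of $J$ with
$J'_p\subset H$. Hence $N(J/J')$ is the two-term complex
$$
d:N_{p+1}J/d^{-1}H\to J_p/H,
$$
which is exact because $d:N_{p+1}J\to J_p$ is onto. Exact complexes are
injective objects among non-negatively graded chain complexes of vector
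spaces, so $J/J'$ has a complement $J''$ in the simplicial vector space
$\ker(P\to B)$. This is an ideal, and $A/J'\cong P/J''$. Thus $A/J'\to B$ is a
retract of $P\to B$, so is good, while $A\to A/J'$ is good by induction.

Now take any surjection $A\to B$, and $K\subset\Delta^q$. If $K$ is a horn, or
if $A\to B$ is acyclic, then (F2) and (F3), applied to the maximal ideals,
show that $A^{\Delta^q}\to A^K\by_{B^K}B^{\Delta^q}$ is an acyclic surjection.
It is therefore good. By \eqref{power}, this says that the lifting map of
$\underline f$ along $A\to B$ has the right lifting property for
$K\subset\Delta^q$.
\end{proof}

\subsection{Quotient spaces}

\begin{definition}
For a right action of a simplicial group $G$ on $X\in\bS$, put
$[X/G]:=X\by^GWG$. Its set of $q$-simplices is
$X_q\by G_{q-1}\by\dots\by G_0$, so the construction preserves limits of pairs
$(X,G)$.
\end{definition}

\begin{lemma}\label{quot}
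If $G\to G'$ is a surjection and $X\to X'$ an equivariant fibration, then
$[X/G]\to[X'/G']$ is a fibration. It is trivial if both of the given maps are
weak equivalences.
\end{lemma}
\begin{proof}
Factorise it as $[X/G]\to[X'/G]\to[X'/G']$. Pulled back along the surjection
$X'\by WG\to[X'/G]$, the first map becomes $X\by WG\to X'\by WG$, so it is a
(trivial) fibration whenever $X\to X'$ is. The second map is a base change of
$\bar WG\to\bar WG'$, to which (F4) and (F1) apply.
\end{proof}

\subsection{Cohomology}

\begin{definition}\label{coho}
Let $K(k,n)$ be the simplicial vector space whose normalisation is $k$, placed
in degree $n$. For $X:s\C_\L\to\bS$ left exact and quasi-smooth, and
$j\in\mathbb Z$, put
$$
\H^j(X):=\pi_{n-j}X(k\oplus K(k,n)),\qquad n\ge\max(j,0),
$$
where the ideal $K(k,n)$ has square zero.
\end{definition}

This is independent of $n$ by \cite{ddt1}, but our calculation will in any
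case apply to every $n$.

\section{Simplicial deformation complexes}\label{sdcs}

Write $\Delta_{**}$ for the category of ordinals $[n]$, $n \geq 0$, and
monotone maps preserving both endpoints. It is generated by the maps
$\pd^i:[n]\to[n+1]$ for $1\le i\le n$ and $\sigma^i:[n]\to[n-1]$ for
$0\le i<n$, subject to the cosimplicial identities. Placing
$\alpha:[m]\to[m']$ and $\beta:[n]\to[n']$ end to end gives
$\alpha\vee\beta:[m+n]\to[m'+n']$.

\begin{definition}
A \emph{quasi-comonoid} is a functor $Q:\Delta_{**}\to\Set$ with an
associative product $*:Q^m\by Q^n\to Q^{m+n}$ and a unit $1\in Q^0$, such that
$(\alpha\vee\beta)_*(x*y)=\alpha_*x*\beta_*y$. Equivalently, for $x\in Q^m$,
\begin{equation}\label{factor}
\pd^i(x*y)=\begin{cases}(\pd^ix)*y&i\le m\\ x*\pd^{i-m}y&i>m,\end{cases}
\qquad
\sigma^i(x*y)=\begin{cases}(\sigma^ix)*y&i<m\\ x*\sigma^{i-m}y&i\ge m.\end{cases}
\end{equation}
An \emph{SDC} is a functor $E$ from $\C_\L$ to quasi-comonoids with every
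$E^n$ smooth and left exact. A morphism $E\to F$ is \emph{levelwise smooth} if
every $E^n\to F^n$ is smooth.
\end{definition}

\begin{example}\label{linear}
A cosimplicial abelian group $C$ is a quasi-comonoid under
\begin{equation}\label{AW}
x*y=\pd^{m+n}\cdots\pd^{m+1}x+(\pd^0)^my,\qquad x\in C^m,\ y\in C^n.
\end{equation}
Hence a cosimplicial $k$-vector space $C$ gives an SDC $R\mapsto C\ten\m(R)$
on $\C_k$, and surjections give levelwise smooth morphisms.
\end{example}

\begin{definition}
For an SDC $E$, let $\CC^n(E):=E^n(k[\epsilon])$ be the tangent space of
$E^n$. Write $e$ for the zero of $\CC^1(E)$. The extra cofaces $\pd^0x:=e*x$
and $\pd^{n+1}x:=x*e$ make $\CC^\bt(E)$ a cosimplicial vector space, by
\eqref{factor}. Its cohomology is denoted $\H^*(E)$.
\end{definition}

Left exactness gives $E(k\oplus U)=\CC^\bt(E)\ten U$ for a finite-dimensional
square-zero ideal $U$. Here $*$ is a linear map on the direct sum of its two
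factors, so $x*y=x*0+0*y$, which is \eqref{AW}.

We recall how tangent spaces act (\cite{Sch}). For a small extension
$R'\to R$ in $\C_\L$ with kernel $J$, we have
$R'\by_k(k\oplus J)\cong R'\by_RR'$. Thus for $X$ left exact,
$X(k[\epsilon])\ten J$ acts freely on $X(R')$, naturally in $X$, and the
orbits are the non-empty fibres over $X(R)$. The lifting map of a smooth
morphism $X\to Y$ of left-exact functors is therefore a torsor under
$\ker(X(k[\epsilon])\to Y(k[\epsilon]))\ten J$.

In particular, left multiplication by $g\in E^0(R')$ is a map of
$\CC^0(E)\ten J$-torsors, covering left multiplication by its image in
$E^0(R)$. It is bijective by induction on the length of $R'$, so $E^0$ takes
values in groups, as in \cite{paper1}.

\begin{definition}
The \emph{deformation groupoid} $\Def_E(R)$ is the action groupoid for
$E^0(R)$ acting by conjugation on
$\{\omega\in E^1(R):\pd^1\omega=\omega*\omega\}$.
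\end{definition}

\begin{definition}
For a quasi-comonoid $Q$, the sets $Q^{n+1}$ ($n\ge0$), with faces
$d_i=\sigma^i$ and degeneracies $s_i=\pd^{i+1}$, form a simplicial set
augmented over $Q^0$. Let $SQ\in\bS$ be its fibre over the unit:
$$
(SQ)_n=\{x\in Q^{n+1}:(\sigma^0)^{n+1}x=1\}.
$$
\end{definition}

\begin{lemma}\label{triv}
Let $Q\to Q'$ be the lifting map of a levelwise smooth morphism $E\to F$ of
SDCs along a small extension in $\C_\L$. Then $SQ\to SQ'$ is a trivial
fibration.
\end{lemma}
\begin{proof}
Let $J$ be the kernel of the extension, and let $L$ be the cosimplicial vector
space $\ker(\CC^\bt(E)\to\CC^\bt(F))\ten J$. Each $Q^n\to Q'^n$ is an
$L^n$-torsor, compatibly with the operators of $\Delta_{**}$. If
$x\in Q^{n+1}$ lifts an element of $(SQ')_n$, then $(\sigma^0)^{n+1}x=1+v$ for
some $v\in L^0$, and $x-(\pd^0)^{n+1}v$ is a lift in $(SQ)_n$. Hence $SQ'$ is
the quotient of $SQ$ by a free action of $SL$.

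The identities $\sigma^0\pd^0=\id$ and $\sigma^{i+1}\pd^0=\pd^0\sigma^i$ say
that $\pd^0$ contracts the complex $\cdots\to L^2\to L^1\to L^0\to0$ with
differential $\sum(-1)^i\sigma^i$. So the surjection from $L^{\bt+1}$ to the
constant simplicial group $L^0$ is a weak equivalence, and its kernel $SL$ is
contractible. Now apply (F2) and (F1).
\end{proof}

\section{Extended deformation functors from SDCs}\label{ext}

Regard $I:=\Delta^1$ as a simplicial monoid under $\min$, with unit $1$.

\begin{definition}
The simplicial quasi-comonoid $\Xi$ has $\Xi^0$ a point and $\Xi^{n+1}=I^n$,
with product $s*t=(s,0,t)$ in positive degrees. On
$(t_1,\dots,t_n)\in\Xi^{n+1}$,
\begin{itemize}
\item $\pd^i$ inserts $1$ in the $i$th place, for $1\le i\le n+1$;
\item $\sigma^i$ replaces $t_i,t_{i+1}$ by their minimum, for $0<i<n$;
\item $\sigma^0$ deletes $t_1$ and $\sigma^n$ deletes $t_n$, for $n>0$.
\end{itemize}
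\end{definition}

These are the degeneracies and faces in the nerve of the monoid $I$, so they
satisfy the required identities. Condition \eqref{factor} holds because
$\min(t,0)=0$.

\begin{definition}\label{ddefdef}
For an SDC $E$ and $A\in s\C_\L$, let
$$
\mc_E(A):=\Hom(\Xi,\underline E(A))
$$
be the set of morphisms of simplicial quasi-comonoids. By \eqref{factor},
$E^0$ acts on $\mc_E$ by $\omega\mapsto g^{-1}*\omega*g$. The \emph{derived
deformation functor} is
$$
\ddef_E:=[\mmc_E/\underline{E^0}]:s\C_\L\to\bS.
$$
\end{definition}

\begin{remark}
By \eqref{power}, an element of $\mc_E(A)$ is a family
$\omega_n\in E^{n+1}(A^{I^n})$ compatible with $*$, $\pd^i$ and $\sigma^i$,
and with $\sigma^0\omega_0=1$. These are the equations of \cite{ddt2}
Definition 4.1 (where the last codegeneracy $\sigma^n$ of $E^{n+1}$ is
misprinted as $\sigma^{n-1}$). So $\mc_E$ and $\ddef_E$ are the functors
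considered there.
\end{remark}

\begin{theorem}[Pridham]\label{main}
Let $E$ be an SDC.
\begin{enumerate}
\item The functors $\mc_E$ and $\ddef_E$ are left exact. For $R\in\C_\L$,
$\ddef_E(R)$ is the nerve of $\Def_E(R)$.
\item Both functors are quasi-smooth. More generally, so are $\mc_E\to\mc_F$
and $\ddef_E\to\ddef_F$, for every levelwise smooth morphism $E\to F$ of SDCs.
\item There are isomorphisms $\H^j(\ddef_E)\cong\H^{j+1}(E)$ for all
$j\in\mathbb Z$, natural in $E$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Each step in the construction preserves finite limits. For $R\in\C_\L$, the
object $\underline E(R)$ is discrete and $R^{\Delta^q}=R$. Since cubes are
connected, $\mmc_E(R)$ is the discrete set of maps from the one-point
quasi-comonoid to $E(R)$. By \eqref{factor}, these correspond to the elements
$\omega\in E^1(R)$ with $\pd^1\omega=\omega*\omega$ and $\sigma^0\omega=1$.
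The second equation is redundant: applying $(\sigma^0)^2$ to the first shows
that $\sigma^0\omega$ is an idempotent in the group $E^0(R)$. Finally, $[X/G]$
is the nerve of the action groupoid when $X$ and $G$ are discrete.
\end{proof}

\subsection{Quasi-smoothness}

The set $I_p$ of monotone maps $[p]\to[1]$ is totally ordered, so
$I_p^+:=I_p\setminus\{0\}$ is a submonoid. Write $\mathrm BI_p^+$ for its
nerve, a simplicial subset of $S\Xi_p=\mathrm BI_p$.

\begin{lemma}\label{free}
For every quasi-comonoid $Q$, restriction gives a bijection
$$
\Hom(\Xi_p,Q)\cong\Hom_{\bS}(\mathrm BI_p^+,SQ).
$$
\end{lemma}
\begin{proof}
Elements of $\Xi_p^{n+1}$ are words of length $n$ in the alphabet $I_p$.
Cutting a word at its zeros expresses it uniquely as $u_0*\dots*u_r$, where
the $u_i$ are words in $I_p^+$. (They may be empty; the empty word lies in
$\Xi_p^1$, and is not the unit.) Hence the graded monoid $\Xi_p$ is free on the
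simplices of $\mathrm BI_p^+$.

By \eqref{factor}, an operator $\pd^i$ or $\sigma^i$ acts on a product through
a single factor, by the same rule in $\Xi_p$ as in $Q$. So a map of graded
monoids $\Xi_p\to Q$ commutes with the operators if and only if it does so on
generators. That condition says that the generators are mapped simplicially to
$Q^{\bt+1}$, with augmentation $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The absolute case is that in which $F$ is a point. For $R\in\C_\L$, left
exactness gives $\underline E(R^{(p)})=E(R)^{(p)}$. By adjunction and Lemma
\ref{free},
$$
\mc_E(R^{(p)})=\Hom(\Xi_p,E(R))=\Hom_{\bS}(\mathrm BI_p^+,SE(R)).
$$
For a small extension $R'\to R$, the lifting map of $\mc_E\to\mc_F$ along
$R'^{(p)}\to R^{(p)}$ is therefore obtained by applying
$\Hom_{\bS}(\mathrm BI_p^+,-)$ to the trivial fibration of Lemma \ref{triv}.
It is thus surjective, and Lemma \ref{levelwise} shows that $\mc_E\to\mc_F$ and
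$\mmc_E\to\mmc_F$ are quasi-smooth.

Since $R^{(p)}_0=R$, the same lemma shows that
$\underline{E^0}\to\underline{F^0}$ is quasi-smooth. Its lifting maps along
surjections are also surjective, because $E^0\to F^0$ is smooth. Lemma
\ref{quot}, applied to the lifting maps of $\mmc_E\to\mmc_F$ and
$\underline{E^0}\to\underline{F^0}$, now shows that $\ddef_E\to\ddef_F$ is
quasi-smooth.
\end{proof}

\subsection{Cohomology}

Fix $n\ge0$ and put $V=K(k,n)$. For a cosimplicial vector space $C$, let
$M(C)$ and $D(C)$ be the values at $k\oplus V$ of the functors $\mmc$ and
$\ddef$ attached to the SDC of Example \ref{linear}. Thus
$$
M(C)_q=\Hom(\Xi,(C\ten V)^{\Delta^q}),\qquad D(C)=[M(C)/G],\qquad G=C^0\ten V.
$$
For any SDC $E$ on $\C_\L$ we have $\underline E(k\oplus V)=\CC^\bt(E)\ten V$,
so
\begin{equation}\label{tangent}
\ddef_E(k\oplus V)=D(\CC^\bt(E)).
\end{equation}

\begin{definition}
For $i\le n+1$, set $T^i(C):=\pi_{n+1-i}D(C)$.
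\end{definition}

Since \eqref{AW} is linear, $M(C)$ is a simplicial vector space, and $G$ acts
by translation through the linear map $\delta:G\to M(C)$ given by
$\delta g=(-g)*0*g$. So $D(C)=(M(C)\oplus WG)/G$ is a simplicial vector space,
and there is a natural long exact sequence
\begin{equation}\label{les}
\cdots\to\pi_qG\xrightarrow{\delta}\pi_qM(C)\to\pi_qD(C)\to\pi_{q-1}G\to
\cdots\to\pi_0D(C)\to0.
\end{equation}
Here $\pi_*G$ is $C^0$, concentrated in degree $n$.

\begin{lemma}\label{negative}
We have $T^i(C)=0$ for $i<0$, and \eqref{les} embeds $T^0(C)$ in $C^0$.
\end{lemma}
\begin{proof}
It suffices to see that $\pi_qM(C)=0$ for $q>n$. A class is represented by
maps $\Delta^q\by I^r\to C^{r+1}\ten V$ vanishing on $\pd\Delta^q\by I^r$, and
hence on all $n$-simplices. A map to $C^{r+1}\ten V=K(C^{r+1},n)$ is a
normalised $n$-cocycle, so these maps are zero.
\end{proof}

For an abelian group $U$, let $\CC^\bt(\Delta^m,U)$ be the cosimplicial group
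whose $r$th term consists of the $U$-valued functions on the set of monotone
maps $[r]\to[m]$. Its cohomology is $U$, concentrated in degree $0$.

\begin{lemma}\label{simplex}
If $C=\CC^\bt(\Delta^m,U)$ for a vector space $U$, then $T^0(C)=\H^0(C)$ as
subspaces of $C^0$, and $T^i(C)=0$ for $0<i\le n+1$.
\end{lemma}
\begin{proof}
Take a quasi-comonoid $Q$ and an abelian group $Z$. A monotone map
$f:[r]\to[m]$ is determined by its endpoints $a=f(0)$, $b=f(r)$, together with
an arbitrary morphism $\bar f:[r]\to[b-a]$ of $\Delta_{**}$. By Yoneda's
lemma, the formula
$$
\phi(y)(f)=x_{ab}(\bar f_*y)
$$
therefore identifies $\Delta_{**}$-natural maps
$\phi:Q\to\CC^\bt(\Delta^m,Z)$ with families of functions
$x_{ab}:Q^{b-a}\to Z$, for $0\le a\le b\le m$. The product \eqref{AW}
evaluates its two factors on the front and back parts $f_1,f_2$ of $f$, and
$\bar f=\bar f_1\vee\bar f_2$. So $\phi$ is multiplicative if and only if
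$x_{ac}(y*z)=x_{ab}(y)+x_{bc}(z)$ for all $a\le b\le c$. This forces
$x_{aa}(1)=0$, so that $\phi$ is also unital.

Apply this in each simplicial degree, and now write $Z=U\ten V$. We find that
$M(C)$ is the space of families of maps
$$
x_{ab}:I^{b-a-1}\to Z\quad(0\le a<b\le m),\qquad\text{with}\quad
x_{ac}(s,0,t)=x_{ab}(s)+x_{bc}(t).
$$
Moreover $G=Z^{m+1}$, and $(\delta g)_{ab}$ is the constant map $g_b-g_a$. Thus
$\ker\delta$ is the diagonal $Z=\H^0(C)\ten V$, a direct summand of $G$, and
$\delta G$ consists of all the families of constant maps in $M(C)$.

Define a homotopy $I\by M(C)\to M(C)$, $(\tau,x)\mapsto x^\tau$, by
$$
x^\tau_{ab}(t_1,\dots,t_{b-a-1})
=x_{ab}\bigl(\min(\tau,t_1),\dots,\min(\tau,t_{b-a-1})\bigr).
$$
It preserves the equations, since $\min(\tau,0)=0$. It fixes $\delta G$, and
has $x^1=x$ and $x^0\in\delta G$. So $\delta G$ is a deformation retract of
$M(C)$. Hence $\pi_*G\to\pi_*M(C)$ is surjective, with kernel $\H^0(C)$ in
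degree $n$, and the result follows from \eqref{les}.
\end{proof}

\begin{proposition}\label{shift}
For all $C$ and all $i\le n+1$, there are natural isomorphisms
$T^i(C)\cong\H^i(C)$.
\end{proposition}
\begin{proof}
Lemma \ref{negative} covers $i<0$. The map $x\mapsto(f\mapsto f_*x)$ embeds
$C$ functorially in
$$
P:=\prod_{m\ge0}\CC^\bt(\Delta^m,C^m);
$$
put $C'=P/C$. Each $V_q$ is finite-dimensional, so $T^i$ commutes with
products, as does $\H^i$. By Lemma \ref{simplex}, $T^0(P)=\H^0(P)$, and both
$T^i(P)$ and $\H^i(P)$ vanish for $0<i\le n+1$.

Theorem \ref{main}(2), applied to $P\to C'$ and the surjection
$k\oplus V\to k$, shows that $D(P)\to D(C')$ is a fibration. Its fibre over
$0$ is $D(C)$, so we have an exact sequence of vector spaces
$$
0\to T^0(C)\to T^0(P)\to T^0(C')\to T^1(C)\to\cdots\to T^{n+1}(C)\to T^{n+1}(P).
$$
As $T^0(C')$ embeds in $C'^0$, this gives $T^0(C)=\H^0(P)\cap C^0=\H^0(C)$.
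That holds for every $C$, and so for $C'$. Comparison with the long exact
sequence for $\H^*$ then gives
$$
T^1(C)\cong\mathrm{coker}\bigl(\H^0(P)\to\H^0(C')\bigr)\cong\H^1(C),
$$
and, by induction on $i$ for $1\le i\le n$,
\[
T^{i+1}(C)\cong T^i(C')\cong\H^i(C')\cong\H^{i+1}(C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Take any $n\ge\max(j,0)$. By Definition \ref{coho}, equation \eqref{tangent}
and Proposition \ref{shift},
\[
\H^j(\ddef_E)=\pi_{n-j}D(\CC^\bt(E))=T^{j+1}(\CC^\bt(E))\cong\H^{j+1}(E).
\qedhere
\]
\end{proof}

\begin{example}
For a scheme $X$ over $k$, \cite{paper2} \S 3.2 provides an SDC $E$ for which
$\Def_E$ is equivalent to the groupoid of flat deformations of $X$, and
$\H^*(E)\cong\mathbb E\mathrm{xt}^*_{\mathcal O_X}(\mathbf L^{X/k},\mathcal O_X)$,
where $\mathbf L^{X/k}$ is the cotangent complex. Theorem \ref{main} extends
this groupoid to a quasi-smooth functor with
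$$
\H^j(\ddef_E)\cong
\mathbb E\mathrm{xt}^{j+1}_{\mathcal O_X}(\mathbf L^{X/k},\mathcal O_X).
$$
The theorem applies in the same way to the SDCs for Hopf algebras, diagrams
and constrained deformations in \cite{ddt2} \S 3.
\end{example}

\begin{thebibliography}{CLM}

\bibitem[BV]{BV} J.~M. Boardman and R.~M. Vogt,
\emph{Homotopy invariant algebraic structures on topological spaces},
Lecture Notes in Math. 347, Springer, 1973.

\bibitem[CLM]{loop} F.~R. Cohen, T.~J. Lada and J.~P. May,
\emph{The homology of iterated loop spaces},
Lecture Notes in Math. 533, Springer, 1976.

\bibitem[Cor]{cordier} J.-M. Cordier,
Sur la notion de diagramme homotopiquement coh\'erent,
\emph{Cahiers Topologie G\'eom. Diff\'erentielle} 23 (1982), 93--112.

\bibitem[GJ]{sht} P.~G. Goerss and J.~F. Jardine,
\emph{Simplicial homotopy theory}, Progr. Math. 174, Birkh\"auser, 1999.

\bibitem[Gro]{tohoku} A. Grothendieck,
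Sur quelques points d'alg\`ebre homologique,
\emph{T\^ohoku Math. J.} 9 (1957), 119--221.

\bibitem[Pri1]{paper1} J.~P. Pridham,
Deformations via simplicial deformation complexes, arXiv:math/0311168.

\bibitem[Pri2]{paper2} J.~P. Pridham,
Deformations of schemes and other bialgebraic structures,
\emph{Trans. Amer. Math. Soc.} 360 (2008), 1601--1629.

\bibitem[Pri3]{ddt1} J.~P. Pridham,
Unifying derived deformation theories,
\emph{Adv. Math.} 224 (2010), 772--826; arXiv:0705.0344.

\bibitem[Pri4]{ddt2} J.~P. Pridham,
Derived deformations of schemes, arXiv:0908.1963.

\bibitem[Pri5]{monad} J.~P. Pridham,
The homotopy theory of strong homotopy algebras and bialgebras,
\emph{Homology Homotopy Appl.} 12(2) (2010), 39--108; arXiv:0908.0116.

\bibitem[Pri6]{higher} J.~P. Pridham,
Derived deformations of Artin stacks, arXiv:0805.3130.

\bibitem[Pri7]{dmc} J.~P. Pridham,
Constructing derived moduli stacks,
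\emph{Geom. Topol.} 17 (2013), 1417--1495; arXiv:1101.3300.

\bibitem[Sch]{Sch} M. Schlessinger,
Functors of Artin rings,
\emph{Trans. Amer. Math. Soc.} 130 (1968), 208--222.

\end{thebibliography}
\end{document}
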